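\documentclass{amsart}
\usepackage{amssymb, amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\oq}{\oQ^{\times}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Multiplicative approximation]{Sharp bounds for multiplicative approximation from arbitrary algebraic fields}
\author{Claude}
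\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G50, 11J25, 11R04, 20B05}
\keywords{Weil height, Lehmer problem, group rings}

\begin{abstract}
Let $\Gamma$ be the divisible hull of the group generated by the multiplicative groups of a collection of algebraic extensions of $\Q$. Grizzard and Vaaler proved that $\Gamma$ is closed with respect to the Weil height if the collection is finite and each pair of its fields satisfies a Galois condition. We remove both hypotheses and make the conclusion effective. A number of degree $d$ outside $\Gamma$ has distance at least $(2/\sqrt d)^{d} d^{-C\log d}$ from $\Gamma$, where $C$ is absolute. This is best possible up to a factor $e^{o(d)}$. For $N \ge 3$ fields the least distance decays at least exponentially, and equals $\min(N,d)^{-d/2}e^{O(d)}$. For two fields it is at least $d^{-C\log d}$, and for one field it is $d^{-1+o(1)}$.
\end{abstract}

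\maketitle

\section{Introduction}

Fix an algebraic closure $\oQ$ of $\Q$, and let $h : \oq \to [0,\infty)$ be the absolute logarithmic Weil height. Let $\K$ be a nonempty collection of subfields of $\oQ$. The collection may be infinite, and so may the degrees of its members. We associate with $\K$ the divisible group
\begin{equation*}
\Gamma = \Gamma(\K) = \bigl\{\gamma \in \oq : \text{$\gamma^m \in \langle K^{\times} : K \in \K\rangle$ for some integer $m \ne 0$}\bigr\},
\end{equation*}
and we measure the distance from a number $\alpha$ in $\oq$ to this group by
\begin{equation*}
h_{\Gamma}(\alpha) = \inf_{\gamma \in \Gamma} h(\alpha/\gamma).
\end{equation*}
The degree of an algebraic number will mean its degree over $\Q$. Implied constants are absolute unless a subscript says otherwise.

The basic question is whether $h_{\Gamma}(\alpha) = 0$ forces $\alpha$ to lie in $\Gamma$. For a single number field this was proved by de~la Maza and Friedman \cite[Theorem 2]{dlmf}. Grizzard and Vaaler \cite[Theorem 1.3]{gv} proved it when $\K$ is finite and, of any two fields in $\K$, one is Galois over their intersection. That condition already fails for $\Q(\sqrt[3]{2})$ and $\Q(\sqrt[3]{3})$. For a single number field, Grizzard \cite[section 4]{grizzard} also gave an explicit bound, of the shape $h_{\Gamma}(\alpha) \gg_{\ep} d^{-2-\ep}$ for $\alpha \notin \Gamma$ of degree $d$.

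Our first theorem answers the question for every collection, with a bound that does not depend on the collection.

\begin{theorem}\label{main1}
There is an absolute constant $C$ with the following property. Let $\K$ be any nonempty collection of subfields of $\oQ$, and let $\Gamma = \Gamma(\K)$. If $\alpha \in \oq \setminus \Gamma$ has degree $d$, then
\begin{equation}\label{mainineq}
h_{\Gamma}(\alpha) \ge \Bigl(\frac{2}{\sqrt d}\Bigr)^{d} d^{-C \log d}.
\end{equation}
In particular, $h_{\Gamma}$ vanishes only on $\Gamma$.
\end{theorem}

In \cite[Corollary 1.4]{gv} one assumes that arbitrarily good approximations exist. By Theorem \ref{main1} a single approximation is enough.

\begin{corollary}
Let $K_1, \dots, K_N$ be subfields of $\oQ$, and let $\alpha \in \oq$ have degree $d$. Suppose that
\begin{equation*}
h\bigl(\alpha^m \beta_1^{-1} \cdots \beta_N^{-1}\bigr) < |m|\, (2/\sqrt d)^{d}\, d^{-C \log d}
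\end{equation*}
for some integer $m \ne 0$ and some numbers $\beta_n \in K_n^{\times}$. Then a nonzero integer power of $\alpha$ lies in $K_1^{\times} \cdots K_N^{\times}$.
\end{corollary}

By analogy with Lehmer's problem one might hope to replace the right side of (\ref{mainineq}) by a power of $d$. This is impossible even for three fields. For $d \ge 2$ and $1 \le N \le \infty$ we define
\begin{equation*}
\mu_N(d) = \inf \bigl\{ h_{\Gamma(\K)}(\alpha) : 1 \le |\K| \le N,\ \alpha \in \oq \setminus \Gamma(\K),\ [\Q(\alpha):\Q] \le d \bigr\},
\end{equation*}
where $N = \infty$ places no restriction on the size of $\K$. This function is nonincreasing in $N$ and in $d$.

\begin{theorem}\label{main2}
The following estimates hold for $d \ge 2$.
\begin{itemize}
\item[(i)] If $d \le N \le \infty$, then
\begin{equation*}
-\log \mu_N(d) = \tfrac12 d \log d - d \log 2 + O\bigl(d^{3/5}\bigr).
\end{equation*}
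\item[(ii)] If $3 \le N \le \infty$, then $\mu_N(d) \ll 2^{-d/3}$, and
\begin{equation*}
-\log \mu_N(d) = \tfrac12 d \log \min(N, d) + O(d).
\end{equation*}
\item[(iii)] We have $d^{-C \log d} \le \mu_2(d) \ll d^{-3/2} \log d$, with $C$ absolute.
\item[(iv)] For every $\ep > 0$ we have $d^{-1-\ep} \ll_{\ep} \mu_1(d) \ll d^{-1}$.
\end{itemize}
\end{theorem}

Part (i) shows that neither the square root nor the constant $2$ in (\ref{mainineq}) can be improved. Part (iv) replaces the exponent $2$ in Grizzard's bound by the optimal exponent $1$. Removing $\ep$ there would settle Lehmer's problem. Parts (ii) and (iii) show that exponential decay begins exactly at three fields. We do not determine the order of $\mu_2(d)$, nor the exponential rate for a fixed $N \ge 3$.

The proof in \cite{gv} uses the Galois condition to make the projections attached to the fields commute, and from them builds one continuous projection onto $\Gamma$ modulo torsion. We use instead an operator that depends on $\alpha$. We first project into a finite Galois extension containing $\alpha$, and then apply an element of the group ring that annihilates the image of $\Gamma$. In section 2 this gives a short proof of the qualitative statement, and also removes the hypotheses from the more general \cite[Theorem 8.1]{gv}. In sections 3 and 4 we choose the element so as to control its size and its denominator. Section 5 treats a single field. The examples are constructed in sections 6 and 7, and the two theorems are proved in section 8.

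\section{Subspaces generated by fields}

We write the group $\G = \oq/\Tor(\oq)$ additively, and denote the class of $\alpha$ by $[\alpha]$. As in \cite{av} and \cite{gv}, we regard $\G$ as a $\Q$-vector space with norm $h$. The group $\Aut(\oQ/\Q)$ acts on it by linear isometries, with finite orbits.

For a field $K \subseteq \oQ$, let $\D_K \subseteq \G$ be the span of the classes of elements of $K^{\times}$. Let $S_K f$ be the mean of the orbit of $f \in \G$ under $\Aut(\oQ/K)$, so that
\begin{equation}\label{norm}
S_K [\alpha] = [K(\alpha):K]^{-1} \bigl[\Norm_{K(\alpha)/K}\, \alpha\bigr].
\end{equation}
Then $S_K$ is a linear projection onto $\D_K$ with $h(S_K f) \le h(f)$, and $\D_K$ is the subspace fixed by $\Aut(\oQ/K)$. We put $\E_K = \ker S_K$. The group $\Gamma(\K)$ is the inverse image in $\oq$ of
\begin{equation*}
\D_{\K} = \sum_{K \in \K} \D_K,
\end{equation*}
and $h_{\Gamma}(\alpha)$ is the distance from $[\alpha]$ to $\D_{\K}$.

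Let $L/\Q$ be a finite Galois extension with group $G$. Then $\D_L$ is a $\Q[G]$-module, and
\begin{equation}\label{length}
h(x f) \le \|x\|_1\, h(f) \qquad (x \in \Q[G],\ f \in \D_L),
\end{equation}
where $\|x\|_1$ is the sum of the absolute values of the coefficients of $x$. We write $H_K$ for the image of $\Aut(\oQ/K)$ in $G$, and
\begin{equation*}
e_K = |H_K|^{-1} \sum_{\tau \in H_K} \tau \in \Q[G].
\end{equation*}
The following identity is known; see \cite[section 2]{fm} and \cite[section 7]{gv}.

\begin{lemma}\label{commute}
For every field $K \subseteq \oQ$ we have $S_L S_K = S_K S_L = e_K S_L$.
\end{lemma}

\begin{proof}
The second equality holds because $S_K$ acts on $\D_L$ as $e_K$. A given element of $\G$ lies in $\D_{L'}$ for some finite Galois extension $L'/\Q$ containing $L$. On that space $S_K$ and $S_L$ act as elements of $\Q[\Gal(L'/\Q)]$. The second element is the mean of a normal subgroup, so it is central.
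\end{proof}

For finitely many fields satisfying the Galois condition, and with $\V = 0$, the next result is \cite[Theorem 8.1]{gv}. One family outside that setting, namely all fields of degree at most $n$, was studied by Fili and Miner \cite{fm}, who obtained an orthogonal decomposition for an $L^2$ version of the height.

\begin{theorem}\label{closed}
Let $\K$ and $\K'$ be arbitrary, possibly empty, collections of subfields of $\oQ$, and let $\V \subseteq \G$ be a subspace of finite dimension. Then
\begin{equation*}
\sum_{K \in \K} \D_K + \sum_{K \in \K'} \E_K + \V
\end{equation*}
is closed in $\G$.
\end{theorem}

\begin{proof}
We first note that finite dimensional subspaces of $\G$ are closed. Finitely many elements of $\G$ always lie in the span of a group of $S$-units of a number field. By Dirichlet's theorem, the logarithmic embedding identifies this span isometrically with the rational span of a lattice in a finite dimensional real normed space. There every rational subspace is relatively closed.

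Write the space in the statement as $\hH + \V$, where $\hH$ consists of the first two sums, and let $f$ lie in its closure. Choose a finite Galois extension $L/\Q$ such that $\D_L$ contains $f$ and $\V$. Let $I$ be the right ideal of $\Q[G]$ generated by the elements $e_K$ with $K \in \K$ and the elements $1 - e_K$ with $K \in \K'$. Since $\Q[G]$ is semisimple, $I = e\,\Q[G]$ for an idempotent $e$. Lemma \ref{commute} gives
\begin{equation*}
S_L \D_K = e_K \D_L \subseteq \D_K, \qquad S_L \E_K = (1 - e_K) \D_L \subseteq \E_K,
\end{equation*}
and therefore $S_L \hH = I \D_L = e \D_L \subseteq \hH$.

The map $T = (1-e) S_L$ vanishes on $\hH$, and is continuous by (\ref{length}). Hence $Tf$ lies in the closure of $T\V$, and so $Tf = Tv$ for some $v \in \V$. As $f - v \in \D_L$, this says that $f - v = e(f - v)$, which belongs to $\hH$.
\end{proof}

\section{A lower bound from the group ring}\label{ring}

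Let $\alpha \in \oq$ have conjugates $\alpha = \alpha_1, \alpha_2, \dots, \alpha_d$, and let $L$ be the field that they generate. The group $G = \Gal(L/\Q)$ acts transitively on $\{1, \dots, d\}$ by $\sigma \alpha_j = \alpha_{\sigma(j)}$. It acts on $\Q^d$ by permuting the standard basis $\delta_1, \dots, \delta_d$, and so preserves the standard inner product. The map
\begin{equation*}
\pi : \Q^d \to \D_L, \qquad \pi(u) = \sum_{j=1}^d u_j [\alpha_j],
\end{equation*}
is $G$-equivariant. We denote its kernel by $R$.

Let $M(\alpha)$ be the least common multiple of the degrees $[\Q(\alpha, \alpha_j):\Q(\alpha)]$ for $1 \le j \le d$. These degrees are the orbit lengths of the stabilizer $G_1$ of the index $1$.

Given the collection $\K$, we define
\begin{equation*}
Z = \Bigl\{ z \in \Q^d : \sum_{j \in J} z_j = 0 \text{ for each $K \in \K$ and each orbit $J$ of $H_K$} \Bigr\}.
\end{equation*}
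The space $Z^{\perp}$ is spanned by the indicator vectors of these orbits. The indicator vector of an orbit of $H_K$ is fixed by $H_K$, so
\begin{equation}\label{perp}
\pi(Z^{\perp}) \subseteq \D_{\K}.
\end{equation}
For $z \in Z$ we put
\begin{equation*}
x_z = \frac{d}{|G|} \sum_{\sigma \in G} z_{\sigma^{-1}(1)}\, \sigma \in \Q[G].
\end{equation*}

\begin{lemma}\label{key}
Let $z \in Z$.
\begin{itemize}
\item[(a)] We have $h(x_z [\alpha]) \le \|z\|_1\, h_{\Gamma}(\alpha)$.
\item[(b)] If $z \in \Z^d$, then $M(\alpha)\, x_z[\alpha] = [\beta]$ for some $\beta \in \Q(\alpha)^{\times}$.
\item[(c)] If $z \in R^{\perp}$ and $z_1 \ne 0$, then $x_z[\alpha] \ne 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Each index $j$ equals $\sigma^{-1}(1)$ for exactly $|G|/d$ elements $\sigma$, so $\|x_z\|_1 = \|z\|_1$. For $K \in \K$, the coefficient of $\sigma$ in $x_z e_K$ is
\begin{equation*}
\frac{d}{|G|\,|H_K|} \sum_{\tau \in H_K} z_{\tau \sigma^{-1}(1)} = 0.
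\end{equation*}
By Lemma \ref{commute} the map $x_z S_L$ therefore vanishes on $\D_{\K}$. For every $f \in \D_{\K}$ we get
\begin{equation*}
h(x_z[\alpha]) = h\bigl(x_z S_L([\alpha] - f)\bigr) \le \|z\|_1\, h([\alpha] - f),
\end{equation*}
and (a) follows.

Choose $\sigma_j \in G$ with $\sigma_j(j) = 1$. The elements that send $j$ to $1$ form the coset $G_1 \sigma_j$. Hence
\begin{equation*}
x_z[\alpha] = \sum_{j=1}^d z_j\, S_{\Q(\alpha)} [\sigma_j \alpha],
\end{equation*}
and (b) follows from (\ref{norm}).

For (c), let $P$ be the orthogonal projection of $\Q^d$ onto $R^{\perp}$. It commutes with $G$, and $Pz = z$. Thus
\begin{equation*}
\langle x_z \delta_1, P \delta_1 \rangle
= \frac{d}{|G|} \sum_{\sigma \in G} z_{\sigma^{-1}(1)} \bigl\langle \delta_1, P \delta_{\sigma^{-1}(1)} \bigr\rangle
= \langle \delta_1, P z \rangle = z_1 \ne 0.
\end{equation*}
So $x_z \delta_1$ is not in $R$, and $x_z[\alpha] = \pi(x_z \delta_1) \ne 0$.
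\end{proof}

The relations in $R$ may involve very large exponents, so the vector in (c) may be very long. However, we need it only to show that a linear map on $Z$ is nonzero. Define
\begin{equation*}
\Delta_N(d) = \begin{cases} 1 & \text{if $N \le 2$,}\\
\min\bigl\{N^{d/2},\ 2(\sqrt d/2)^d\bigr\} & \text{if $3 \le N \le \infty$.} \end{cases}
\end{equation*}
The function $2(\sqrt d/2)^d$ is increasing for $d \ge 2$, so $\Delta_N(d)$ is nondecreasing there.

\begin{theorem}\label{lower}
If $|\K| \le N$, and $\alpha \notin \Gamma$ has degree $d$, then
\begin{equation*}
h_{\Gamma}(\alpha) \gg \frac{1}{d^2 (\log 3d)^3\, M(\alpha)\, \Delta_N(d)}.
\end{equation*}
\end{theorem}

\begin{proof}
By (\ref{perp}) the vector $\delta_1$ does not lie in $Z^{\perp} + R = (Z \cap R^{\perp})^{\perp}$. So some vector of $Z \cap R^{\perp}$ has nonzero first coordinate. By Lemma \ref{key}(c), the linear map $z \mapsto x_z[\alpha]$ is not identically zero on $Z$.

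The space $Z$ is the kernel of a matrix whose rows are indicator vectors of orbits. The rank $r$ of this matrix satisfies $1 \le r \le d-1$. By Cramer's rule, $Z$ is spanned by integer vectors whose nonzero coordinates are, up to sign, minors of order $r$. We claim that these minors are at most $\Delta_N(d)$ in absolute value.

Hadamard's bound for a matrix of zeros and ones of order $r$ is
\begin{equation*}
2^{-r}(r+1)^{(r+1)/2} \le 2(\sqrt d/2)^d.
\end{equation*}
If $N$ is finite, each column contains at most $N$ ones, and Hadamard's inequality applied to the columns gives the bound $N^{r/2}$. If $N \le 2$, the rows fall into two classes, and the supports within each class are disjoint. The matrix is then a submatrix of the incidence matrix of a bipartite multigraph, so it is totally unimodular. This proves the claim.

One of the spanning vectors $z$ therefore satisfies $x_z[\alpha] \ne 0$ and $\|z\|_1 \le d\, \Delta_N(d)$. The number $\beta$ of Lemma \ref{key}(b) has degree at most $d$ and is not a root of unity. For every such number, Dobrowolski's theorem \cite{dob} gives
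\begin{equation}\label{dobr}
h(\beta) \gg d^{-1} (\log 3d)^{-3}.
\end{equation}
On the other hand, $h(\beta) \le M(\alpha)\, d\, \Delta_N(d)\, h_{\Gamma}(\alpha)$ by Lemma \ref{key}(a).
\end{proof}

We have $M(\alpha) = 1$ if $\Q(\alpha)/\Q$ is Galois, and $M(\alpha) = d-1$ if $G$ is doubly transitive. In these cases the bound for two fields is polynomial in $d$.

\section{The orbits of a point stabilizer}

The number $M(\alpha)$ is the least common multiple of the parts of a partition of $d$. Landau's theorem on the maximal order of a permutation thus gives $\log M(\alpha) \ll \sqrt{d \log d}$. This is enough for parts (i) and (ii) of Theorem \ref{main2}. To obtain the factor $d^{-C\log d}$ we use transitivity, through two known results.

The first is a theorem of Mar\'oti \cite[Theorem 1.1]{maroti}, which depends on the classification of finite simple groups. It states that a primitive group $X$ of degree $n \ge 2$ has order less than $n^{1 + \log_2 n}$, or is one of four Mathieu groups, or satisfies
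\begin{equation}\label{cameron}
\Alt_m^{\,r} \le X \le \Sym_m \wr \Sym_r, \qquad n = \binom{m}{k}^{r},
\end{equation}
for some $m$, $k$ and $r$. Here $\Sym_m$ and $\Alt_m$ are the symmetric and alternating groups.

The second is contained in \cite[Theorem 5.2A]{dm}. If $m \ge 10$ and $1 \le s \le m/2$, then a subgroup of $\Alt_m$ of index less than $\frac12 \binom{m}{s}$ contains the pointwise stabilizer of some set of fewer than $s$ points.

\begin{lemma}\label{primitive}
Let $X$ be a primitive group of degree $n$, where $2 \le n \le d$. There is a positive integer $\lambda(X) \le n^{O(\log d)}$ that is divisible by $[X:Y]$ for every subgroup $Y$ with $[X:Y] \le d^2$.
\end{lemma}

\begin{proof}
Unless (\ref{cameron}) holds we may take $\lambda(X) = |X|$. Assume (\ref{cameron}), so that $2^r \le m^r \le n$. Put $s = \lceil 2 \log_2 d \rceil + 3 \ge 5$.

Consider a subgroup of $\Alt_m$ of index at most $d^2$. If $m \ge 2s$, then $\frac12\binom{m}{s} \ge 2^{s-1} > d^2$. The subgroup then contains a copy of $\Alt_{m-s}$, and its index divides $\lambda_0 = m!/(m-s)!$. If $m < 2s$, its index divides $\lambda_0 = m!$. In either case $\lambda_0 \le m^{2s}$.

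Now let $[X:Y] \le d^2$, and write $B = \Alt_m^{\,r}$. The index $[X:Y]$ divides $[X:B]\,[B : B \cap Y]$. The first factor divides $2^r r!$, and the second is at most $d^2$. Let $B_j$ be the product of the first $j$ factors of $B$, and let $Y_j \le \Alt_m$ be the projection of $Y \cap B_j$ to the $j$th factor. Then $[B : B \cap Y] = \prod_j [\Alt_m : Y_j]$, and this divides $\lambda_0^r$. So we may take
\begin{equation*}
\lambda(X) = 2^r\, r!\, \lambda_0^r \le n^{1 + r + 2s}.
\end{equation*}
Both $r$ and $s$ are $O(\log d)$.
\end{proof}

\begin{theorem}\label{lcm}
If $\alpha$ has degree $d \ge 2$, then $M(\alpha) \le d^{O(\log d)}$.
\end{theorem}

\begin{proof}
Choose a chain $G_1 = U_0 < U_1 < \dots < U_t = G$ in which each group is maximal in the next. Let $X_i$ be the primitive group of degree $d_i = [U_i : U_{i-1}]$ induced by $U_i$ on $U_i/U_{i-1}$. Then $d_1 \cdots d_t = d$.

Let $A$ be the stabilizer in $G$ of an index $j$. Since $|A| = |G_1|$, the orbit of $j$ under $G_1$ has length
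\begin{equation*}
[A : A \cap G_1] = \prod_{i=1}^t\, [A \cap U_i : A \cap U_{i-1}].
\end{equation*}
The $i$th factor equals $[Y : Y']$, where $Y$ is the image of $A \cap U_i$ in $X_i$, and $Y'$ is the stabilizer in $Y$ of the trivial coset. We have
\begin{equation*}
[X_i : Y] \le [U_i : A \cap U_i] \le [G : A] = d,
\end{equation*}
and so $[X_i : Y'] \le d\, d_i \le d^2$. By Lemma \ref{primitive}, the index $[Y:Y']$ divides $\lambda(X_i)$. These integers do not depend on $j$. Hence $M(\alpha)$ divides $\prod_i \lambda(X_i)$, which is at most $d^{O(\log d)}$.
\end{proof}

\section{Approximation from a single field}

Here we need the theorem of Amoroso and David \cite[Th\'eor\`eme 1.6]{ad}. If $\gamma_1, \dots, \gamma_n$ are multiplicatively independent elements of a number field of degree at most $D$, then
\begin{equation}\label{amda}
h(\gamma_1) \cdots h(\gamma_n) \gg_n D^{-1} (\log 3D)^{-\kappa(n)},
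\end{equation}
where $\kappa(n)$ depends only on $n$. The division into two cases below, according to the rank of a set of conjugates, is borrowed from Amoroso and Masser \cite{am}.

\begin{theorem}\label{one}
Let $\K$ consist of one field $K \subseteq \oQ$, and let $\ep > 0$. If $\alpha \notin \Gamma$ has degree $d$, then $h_{\Gamma}(\alpha) \gg_{\ep} d^{-1-\ep}$.
\end{theorem}

\begin{proof}
Let $F \subseteq \Q(\alpha)$ be the fixed field of the stabilizer of $[\alpha]$ in $\Aut(\oQ/\Q)$. Put $s = [\Q(\alpha):F]$ and $\theta = \Norm_{\Q(\alpha)/F}\, \alpha$. Then $[\theta] = s[\alpha]$, and so $h_{\Gamma}(\alpha) = s^{-1} h_{\Gamma}(\theta)$. An automorphism fixes $[\theta]$ if and only if it is trivial on $F$, and in that case it fixes $\theta$. Thus $\theta$ has degree $d/s$, and its conjugates have distinct classes in $\G$. Since $s^{-1}(d/s)^{-1-\ep} \ge d^{-1-\ep}$, we may replace $\alpha$ by $\theta$. We therefore assume that the classes $[\alpha_j]$ are distinct.

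As $[\alpha] \notin \D_K$, there is $\sigma \in \Aut(\oQ/K)$ such that $\gamma = \sigma\alpha/\alpha$ is not a root of unity. The operator $\sigma - 1$ vanishes on $\D_K$, so, as in \cite[Theorem 1.1]{gv},
\begin{equation*}
h(\gamma) \le 2 h_{\Gamma}(\alpha).
\end{equation*}
The conjugates of $\gamma$ over $k = \Q(\alpha)$ have the form $\alpha_j/\alpha$. They have equal heights and distinct classes. Let $r$ be the dimension of the span of these classes, and put $n = \lceil 2/\ep \rceil$.

If $r \ge n$, then $n$ of these conjugates are multiplicatively independent. They lie in a field of degree at most $d^{n+1}$, and (\ref{amda}) gives $h(\gamma) \gg_{\ep} d^{-1-\ep}$.

If $r < n$, then $\Aut(\oQ/k)$ acts on the span through a finite subgroup of $\mathrm{GL}_r(\Q)$. By Minkowski's theorem such a group embeds in $\mathrm{GL}_r(\Z/3\Z)$. So $\gamma$ has at most $3^{n^2}$ conjugates over $k$, and its degree is at most $3^{n^2} d$. The required bound now follows from (\ref{dobr}).
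\end{proof}

\section{Numbers that are well approximated}

We now show that arbitrary partitions occur as the orbit partitions of section \ref{ring}, for a number of small height.

\begin{lemma}\label{realize}
Let $d \ge 3$, and let $N$ partitions of $\{1, \dots, d\}$ be given. Suppose that the vectors in $\Q^d$ with sum zero on every block of every partition form a line $\Q z$, and that $z_1 \ne 0$. Then
\begin{equation*}
\mu_N(d) \ll \frac{|z_1|}{\|z\|_2} \cdot \frac{\log d}{d}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\alpha = \alpha_1, \dots, \alpha_d$ be the complex roots of $x^d - x - 1$. This polynomial is irreducible \cite{selmer} and has Galois group $\Sym_d$ \cite{osada}. For each partition, take the fixed field in $L$ of the group of permutations that map every block to itself. Let $\K$ consist of these fields. The orbits of the groups $H_K$ are the given blocks, so $Z = \Q z$.

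The roots have product $\pm 1$, and one of them is real and greater than $1$. So $R$ is a proper submodule of $\Q^d$ containing $(1, \dots, 1)$. The quotient of $\Q^d$ by this vector is an irreducible $\Sym_d$-module, and therefore $R = \Q\,(1, \dots, 1)$. In particular $z \in R^{\perp}$. Parts (a) and (c) of Lemma \ref{key} give $h_{\Gamma}(\alpha) > 0$, so $\alpha \notin \Gamma$.

Put $u = z_1 z/\|z\|_2^2$. Then $\delta_1 - u \in Z^{\perp}$, and (\ref{perp}) gives $h_{\Gamma}(\alpha) \le h(\pi(u))$. Write $\ell_j = \log |\alpha_j|$. As the roots are units,
\begin{equation*}
h(\pi(u)) = \frac{1}{2\, d!} \sum_{\sigma \in \Sym_d} \Bigl| \sum_{j=1}^d u_j \ell_{\sigma(j)} \Bigr|.
\end{equation*}
Both $u$ and $\ell$ have coordinate sum zero. On expanding the square, we find that the mean square of the inner sum is $\|u\|_2^2 \|\ell\|_2^2/(d-1)$. Hence
\begin{equation*}
h_{\Gamma}(\alpha) \le \frac{\|u\|_2 \|\ell\|_2}{2\sqrt{d-1}} \ll \frac{|z_1|}{\|z\|_2} \max_j |\ell_j|.
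\end{equation*}
Finally, $t = |\alpha_j|$ satisfies $1 - t \le t^d \le 1 + t$. If $t \ge 1$, then $t^{d-1} \le 2$. If $t < 1 - d^{-1}\log d$, then $t^d < 1/d < 1 - t$, which is impossible. Thus $|\ell_j| \ll d^{-1} \log d$.
\end{proof}

\section{Linear systems with coefficients zero and one}

By an \emph{$N$-system} in the variables $t_1, \dots, t_n$ we mean a nonempty set of equations
\begin{equation}\label{equation}
\sum_{j \in J} t_j = 0, \qquad \emptyset \ne J \subseteq \{1, \dots, n\},
\end{equation}
divided into at most $N$ classes, so that the sets $J$ within each class are disjoint. We say that the system has \emph{gain at least $\rho$} if its rational solutions form a line $\Q w$, and $|w_b| \ge \rho |w_a| > 0$ for some indices $a$ and $b$.

\begin{lemma}\label{gain}
If $2 \le n < d$, and there is an $N$-system in $n$ variables with gain at least $\rho$, then $\mu_N(d) \ll \rho^{-1}$.
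\end{lemma}

\begin{proof}
The sets $J$ of one class, together with the complement of their union, form a partition of $\{1, \dots, n+1\}$. The vectors with sum zero on all the resulting blocks are the solutions of the system, extended by $t_{n+1} = -(t_1 + \dots + t_n)$. Renumber so that $a = 1$, apply Lemma \ref{realize}, and use the monotonicity of $\mu_N(d)$.
\end{proof}

Systems with gain $n^{(1/2 + o(1))n}$ can be obtained from the ill-conditioned matrices of Alon and V\~u \cite{alonvu}, who extend a construction of H{\aa}stad \cite{hastad}. We need the linear term in the logarithm of the gain for all large $n$, so we give a direct construction. It starts from a perturbation of Paley's quadratic residue matrix. A lattice $\Lambda \subseteq \Z^m$ is called \emph{primitive} if $\Z^m/\Lambda$ is torsion free, and $\det \Lambda$ denotes its covolume in its real span.

\begin{lemma}\label{paley}
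Let $p \ge 11$ be prime. There is a primitive lattice $\Lambda_0 \subseteq \Z^{p+3}$ of rank $p$, with a basis of vectors in $\{0,1\}^{p+3}$, such that
\begin{equation*}
\det \Lambda_0 \ge \bigl(\tfrac12(\sqrt p - 3)\bigr)^p.
\end{equation*}
\end{lemma}

\begin{proof}
In the ring $\rR = \Z[x]/(x^p - 1)$, let $\omega$ and $\omega'$ be the sums of the powers $x^j$ over the quadratic residues and the quadratic nonresidues $j \ne 0$, respectively. Fix a nonresidue $c$ and put $g = \omega + x^c$. The matrix $B$ of multiplication by $g$, in the basis $1, x, \dots, x^{p-1}$, has entries $0$ and $1$. Its eigenvalues are the numbers $g(\zeta)$ with $\zeta^p = 1$. We have $g(1) = (p+1)/2$. For $\zeta \ne 1$ the Gauss sum $2\omega(\zeta) + 1$ has absolute value $\sqrt p$. Hence $|\det B| \ge \bigl(\tfrac12(\sqrt p - 3)\bigr)^p$.

The group $\rR_0 = \Z + \Z\omega + \Z\omega'$ is a subring of $\rR$, because it is the set fixed by the automorphisms $x \mapsto x^j$ with $j$ a quadratic residue. Its image in $\rR/g\rR$ contains $x^c \equiv -\omega$, and $x$ is a power of $x^c$. Therefore $\rR = g\rR + \rR_0$.

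Append to $B$ the three columns of coefficients of $1$, $\omega$ and $\omega'$. The columns of the enlarged matrix generate $\Z^p$. So its rows are independent modulo every prime, and they span a primitive lattice $\Lambda_0$ of rank $p$. The Cauchy--Binet formula gives $\det \Lambda_0 \ge |\det B|$.
\end{proof}

\begin{lemma}\label{extend}
There are vectors $w, y_1, y_2, y_3$ in $\Z^{p+3}$ such that $\Q w$ is the orthogonal complement of $\Lambda_0 + \Z y_1 + \Z y_2$ in $\Q^{p+3}$, and
\begin{equation*}
\|w\|_2 \ge \det \Lambda_0, \qquad \langle y_3, w \rangle = 1, \qquad \|y_i\|_2 \le p^{O(1)} \quad (i = 1, 2, 3).
\end{equation*}
\end{lemma}

\begin{proof}
Put $m = p+3$. Let $\Lambda \subseteq \Z^m$ be a primitive lattice with a basis of vectors of length at most $T$. Let $\Lambda'$ be the orthogonal projection of $\Z^m$ onto $\Lambda^{\perp}$. This is a lattice isomorphic to $\Z^m/\Lambda$. By reducing the component along $\Lambda$, we see that each $v \in \Lambda'$ has a preimage $y \in \Z^m$ with
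\begin{equation}\label{lift}
\|y\|_2 \le \|v\|_2 + mT.
\end{equation}
If $v$ is a primitive vector of $\Lambda'$, then $\Lambda + \Z y$ is primitive and has determinant $\|v\|_2 \det \Lambda$.

Suppose that $\Lambda'$ has rank at least $2$. It is generated by vectors of length at most $1$. So independent vectors $v_1, v_2$ attaining its first two successive minima have length at most $1$. They form a basis for the points of $\Lambda'$ in their plane, and hence $v_2 + k v_1$ is primitive for every integer $k$. The least $k \ge 0$ with $\|v_2 + kv_1\|_2 \ge 1$ gives a primitive vector $v$ with $1 \le \|v\|_2 \le 2$.

Starting from $\Lambda_0$, we adjoin a preimage of such a vector twice in succession. We obtain $y_1$ and $y_2$ of length $p^{O(1)}$, and a primitive lattice $\Lambda = \Lambda_0 + \Z y_1 + \Z y_2$ of rank $m - 1$ with $\det \Lambda \ge \det \Lambda_0$. Let $w$ be a primitive integer vector orthogonal to $\Lambda$. Then $\|w\|_2 = \det \Lambda$, and $\Lambda'$ is generated by $w/\|w\|_2^2$. For $y_3$ we take a preimage of this generator satisfying (\ref{lift}).
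\end{proof}

\begin{theorem}\label{system}
For every sufficiently large $n$ there is a system of $n-1$ equations of the form {\rm (\ref{equation})}, in $n$ variables, with gain at least $\rho$, where
\begin{equation*}
\log \rho = \tfrac12 n \log n - n \log 2 + O\bigl(n^{3/5}\bigr).
\end{equation*}
\end{theorem}

\begin{proof}
Let $p \ge 11$ be prime. We begin with variables $t = (t_1, \dots, t_{p+3})$, and with the $p$ equations stating that $t$ is orthogonal to the basis in Lemma \ref{paley}.

Suppose that $u$ is a further variable, and that $J, J' \subseteq \{1, \dots, p+3\}$. Introduce four new variables by the equations
\begin{gather*}
u_1 + u = 0, \qquad u_2 + u = 0, \qquad u_3 + \sum_{j \in J} t_j = 0,\\
u_4 + u_1 + u_2 + u_3 + \sum_{j \in J'} t_j = 0.
\end{gather*}
These equations have the form (\ref{equation}). They determine the new variables without restricting the old ones, and they give
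\begin{equation*}
u_4 = 2u + \sum_{j \in J} t_j - \sum_{j \in J'} t_j.
\end{equation*}
Start from a variable set equal to zero, and repeat this step along the binary expansions of the absolute values of the coordinates of $y_i$. Positive coordinates enter through $J$, and negative ones through $J'$. After $O(\log p)$ steps we have a variable equal to $\langle y_i, t \rangle$. Do this for $i = 1, 2, 3$, and set the variables obtained for $i = 1, 2$ equal to zero.

By Lemma \ref{extend} the solutions now form a line. The solution with $t = w$ has a coordinate equal to $\langle y_3, w\rangle = 1$, and a coordinate of absolute value at least $\|w\|_2/\sqrt{p+3}$. So the gain is at least $\rho$, where
\begin{equation*}
\log \rho = p \log \bigl(\tfrac12(\sqrt p - 3)\bigr) - \tfrac12 \log(p+3) = \tfrac12 p \log p - p \log 2 + O(\sqrt p).
\end{equation*}
The number of variables is at most $p + C_1 \log p$, with $C_1$ absolute.

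For large $\xi$ the interval $[\xi - \xi^{0.525}, \xi]$ contains a prime \cite[Theorem 1]{bhp}. We choose $p$ in this interval with $\xi = n - C_1 \log n$, which gives the stated value of $\log \rho$. Finally we add variables, each set equal to zero, until there are $n$ of them, and we discard redundant equations.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $\Q^{\times} \subseteq \Gamma$, we have $d \ge 2$. The inequality (\ref{mainineq}) follows from Theorem \ref{lower} with $N = \infty$, together with Theorem \ref{lcm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Theorems \ref{lower} and \ref{lcm}, and the monotonicity of $\Delta_N(d)$ in $d$, show that
\begin{equation*}
-\log \mu_N(d) \le \log \Delta_N(d) + O\bigl((\log d)^2\bigr).
\end{equation*}
This gives the lower bounds for $\mu_N(d)$ in (i), (ii) and (iii). The lower bound in (iv) is Theorem \ref{one}. It remains to bound $\mu_N(d)$ from above.

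For (iv), take $\K = \{\Q\}$ and $\alpha = (1 + \sqrt 2)^{1/m}$ with $m = \lfloor d/2 \rfloor$. No nonzero power of $\alpha$ is rational, and $h_{\Gamma}(\alpha) \le h(\alpha) \ll d^{-1}$. In particular $\mu_N(d) \ll 1$ for all $N$ and $d$, so in the other parts we may assume that $d$ is large.

For (iii), we may assume by monotonicity that $d$ is even. Apply Lemma \ref{realize} to the partitions
\begin{equation*}
\{1,2\}, \{3,4\}, \dots, \{d-1,d\} \qquad\text{and}\qquad \{2,3\}, \{4,5\}, \dots, \{d,1\}.
\end{equation*}
Here $z_j = (-1)^j$, and we get $\mu_2(d) \ll d^{-3/2} \log d$.

For (i), apply Lemma \ref{gain} to the system of Theorem \ref{system} with $n = d-1$, putting each equation in a class by itself.

For the first assertion in (ii), let $k = \lfloor (d-2)/3 \rfloor$, and consider the equations
\begin{equation*}
a_j + b_j = 0, \qquad a_j + c_j = 0, \qquad b_j + c_j + a_{j+1} = 0 \qquad (0 \le j < k).
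\end{equation*}
With one class for each type of equation, they form a $3$-system in $3k+1$ variables. A solution is determined by $a_0$, and $a_k = 2^k a_0$. Lemma \ref{gain} gives $\mu_N(d) \le \mu_3(d) \ll 2^{-d/3}$.

For the second assertion in (ii), put $m = \min(N, d-1)$. We must show that
\begin{equation}\label{last}
-\log \mu_N(d) \ge \tfrac12 d \log m - O(d).
\end{equation}
Since $\mu_N(d) \ll 1$, we may assume that $m$ is large. Put $k = \lceil (d-1)/m \rceil$ and $n = \lfloor (d-1)/k \rfloor$. Then
\begin{equation*}
k \le 2(d-1)/m, \qquad m/2 - 1 \le n \le m, \qquad d - 1 - k \le kn \le d-1.
\end{equation*}
Take $k$ copies, in disjoint sets of variables $t^{(1)}, \dots, t^{(k)}$, of the system in Theorem \ref{system}. Let $a$ and $b$ be the indices that exhibit its gain $\rho$. They are distinct because $\rho > 1$. Join the copies by the equations
\begin{equation*}
t^{(i)}_b + t^{(i+1)}_a = 0 \qquad (1 \le i < k).
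\end{equation*}
The copies of any one original equation form a class, and the joining equations form one more. So there are at most $n \le N$ classes. The solutions form a line, and the gain is at least $\rho^k$. By Lemma \ref{gain},
\begin{equation*}
-\log \mu_N(d) \ge k \log \rho - O(1) \ge \tfrac12 kn \log n - O(d).
\end{equation*}
As $\log n = \log m + O(1)$ and $(k+1) \log m \ll d$, this proves (\ref{last}).
\end{proof}

\end{document}
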